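\documentclass{elsart}

\usepackage{amsmath,amssymb}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ceiling}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\setof}[1]{\left\{{#1}\right\}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1. }}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{frontmatter}

\title{Near-Optimal Floor-Planning via Disjoint Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\em Floor-planning} asks for a small chip on which prescribed pairs of
modules touch. We present an $O(n^2\log n)$-time algorithm that gives
every $n$-node plane triangulation a floor-plan whose area is within a
factor $O(\log^2 n)$ of the minimum {\em for that triangulation}. The
best ratio that we can derive from earlier work is $O(\sqrt n)$. The
algorithm rests on an approximate min--max theorem. Let $\nu$ be the
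largest value of $\sum_i(r_i+1)^2$ over all families of disjoint balls
in the graph, where $r_i$ is the radius of the $i$-th ball. Then the
minimum area is at least $\nu/36$ and at most $O(\nu\log^2 n)$, and
both bounds are attained up to constant factors. The theorem extends to
all planar graphs, with no embedding prescribed. It thus yields
$O(\log^2 n)$-approximations for the minimum area of a planar
orthogonal drawing, for the minimum size of a pixel representation, and
for the area of the smallest grid that contains a given planar graph as
a minor.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A {\em floor-plan} of a graph divides a rectangular chip into
rectilinear polygons, called {\em modules}, one for each node. Two
modules must share a boundary segment exactly when their nodes are
adjacent. All corners lie on the integer grid, which models the minimum
feature size of a VLSI process. The basic question is how much area a
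given graph needs.

The early work concentrated on the shapes of the modules.
Ko\'zmi\'nski and Kinnen~\cite{KK85} characterized the graphs for which
rectangles suffice. Yeap and Sarrafzadeh~\cite{YS93} showed that two
concave corners per module suffice for all plane triangulations, and
He~\cite{He99} used only unions of two rectangles. Liao, Lu, and
Yen~\cite{LLY03} added a guarantee on the area. Their floor-plans
consist of I-, L-, and T-modules and fit in an
$(n-1)\times\floor{\frac{2n+1}{3}}$ rectangle, and they showed that
nested triangles force both sides to be at least
$\floor{\frac{2n+1}{3}}$. See~\cite{Kurowski03,ABFKKU13} for later
constructions. The worst-case area is therefore $\Theta(n^2)$. A
particular input, however, may need only linear area.

Much less is known about individual inputs. Dolev, Leighton, and
Trickey~\cite{DLT84} drew any plane graph of maximum degree four without
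crossings in area $O(kn)$, where $k$ bounds the distance from a node to
the exterior face. They also proved that minimizing the area is NP-hard,
even for forests. Alam et al.~\cite{ABRUW15} studied {\em pixel
representations}, which are floor-plans in which some cells may stay
empty. They proved that minimizing the number of occupied cells is
NP-hard, and that a graph of outerplanarity $k$ needs $\Omega(k^2)$ and
at most $O(kn)$ cells. An embedding of least outerplanarity can be found
in polynomial time~\cite{BM90}, so these results approximate the optimum
within $O(kn/\max\setof{n,k^2})=O(\sqrt n)$. No estimate in terms of $n$
and $k$ alone can do better. A $\sqrt n\times\sqrt n$ grid needs area
$\Theta(n)$, whereas $\sqrt n$ separate nests of $\sqrt n$ triangles
need area $\Theta(n^{3/2})$. Polylogarithmic ratios have long been known
for layouts in which wires may cross~\cite{BL84,LR99,EGS02}. For layouts
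without crossings we know of no earlier ratio below $O(\sqrt n)$.

In this paper, we determine the area that each planar graph needs, up to
a factor $O(\log^2 n)$. A ball of radius $r$ in a triangulation occupies
$\Omega(r^2)$ cells of any floor-plan, and disjoint balls occupy
disjoint cells. Let $\nu$ denote the best lower bound obtainable in this
way; the definition is in Section~\ref{section:balls}. We show that
there is essentially no other obstacle to a small floor-plan.
\begin{itemize}
\item Every plane triangulation has a floor-plan of area
$O(\nu\log^2 n)$, computable in $O(n^2\log n)$ time. The boundary
between two modules has $O(\log n)$ bends. For any fixed
$\varepsilon>0$, area $O(\nu n^\varepsilon)$ is achievable with
$O(1/\varepsilon)$ bends. In the latter case, nodes of bounded degree
receive modules with a bounded number of corners.

\item The bound $O(\nu\log^2 n)$ holds for every planar graph, and the
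algorithm chooses the embedding. This gives ratio $O(\log^2 n)$ for both
NP-hard problems above. It also determines, within a factor $O(\log n)$,
the least $k$ for which a given planar graph is a minor of the
$k\times k$ grid.

\item Some triangulations need area $\Omega(\nu\log^2 n)$, so the
min--max relation is tight. Moreover, if the number of corners per module
is bounded regardless of the degree, as it is for I-, L-, and T-modules,
then area $\Omega(\nu\sqrt n)$ may be necessary.
\end{itemize}

Several of our tools are classical. The lower bound for one ball is a
form of the nested-cycle argument
of~\cite{Valiant81,DLT84,LLY03,ABRUW15}. We cut along fundamental
cycles~\cite{LT79}, as do Dolev et al.~\cite{DLT84}, and we balance the
boundary of a piece as well as its interior, as in~\cite{Frederickson87}.
Recursive layout in rectangles of flexible shape goes back to
Leiserson~\cite{Leiserson80} and Valiant~\cite{Valiant81}, and routing
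along a curve through all vertices appears in~\cite{PW01,KW02}. The main
new step turns the lower bound into node weights of total $O(\nu)$, under
which every piece of weight $\mu$ can be cut {\em from boundary to
boundary} through $O(\sqrt\mu+1)$ edges. Such cuts can be closed again
without crossings.

Section~\ref{section:balls} defines $\nu$ and constructs the weights.
Section~\ref{section:algorithm} gives the algorithm for triangulations,
and Section~\ref{section:planar} extends it to planar graphs.
Section~\ref{section:lower} proves the two tightness results.
Section~\ref{section:conclusion} states some open questions.

\section{Disjoint balls}
\label{section:balls}

Input graphs are simple. A {\em plane triangulation} is a plane graph
with at least three nodes whose faces are all triangles. Let $H$ be a
connected $n$-node planar graph. Two distinct nodes $u$ and $v$ are {\em
linkable} if $H+uv$ is planar, that is, if they share a face in some
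embedding of $H$. Let $\lambda(u,v)$ be the least number of steps from
$u$ to $v$, where each step joins two linkable nodes. In a
triangulation, linkable means adjacent, so $\lambda$ is the ordinary
distance. Let $\delta(H)$ be the largest value of $\lambda$.

If some node is at distance exactly $r\geq0$ from $v$, then
$B(v,r)=\setof{u:\lambda(u,v)\leq r}$ is a {\em ball of radius $r$}.
Define
\[
\nu(H)=\max\Bigl\{\sum_i (r_i+1)^2:\
B(v_1,r_1),B(v_2,r_2),\ldots\mbox{ are disjoint balls}\Bigr\}.
\]
A ball of radius $r$ has at least $r+1$ nodes, so $n\leq\nu(H)\leq n^2$.
For a disconnected graph, $\nu$ is the sum over the components.

A {\em cell} is a unit square of the grid. A {\em grid model} of $H$
gives the nodes disjoint nonempty sets of cells. Each set is connected
through sides of cells, and the sets of adjacent nodes share a side. A
{\em pixel representation} is a grid model in which the sets of
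nonadjacent nodes share no side. Every floor-plan is a grid model. A
planar orthogonal grid drawing also yields one: regard its grid points
as cells, and give the points of each edge to one of its ends.

\begin{lemma}
\label{lemma:lower}
Every grid model of a planar graph $H$ occupies at least $\nu(H)/36$
cells. If $H$ is connected and the model lies in a rectangle with a side
of length $b$, then $\delta(H)\leq 2b-1$.
\end{lemma}
\begin{proof}
We may assume that $H$ is connected. Suppose that two occupied cells of
a row or column have only empty cells between them. Then their owners
are equal or linkable, because the empty cells can be given to one
owner, and minors of the grid are planar. Call a node {\em exposed} if
it owns the first or last occupied cell of a row or column. Any two
exposed nodes are linkable, since they can be joined through empty cells
around the model. If there are only $b$ rows or only $b$ columns, then
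each node is within distance $b-1$ of an exposed node. This proves the
second claim.

For the first, it suffices to show that the nodes of a ball $B(v,r)$ own
at least $(t+1)^2$ cells, where $t=\floor{r/6}$. Take a node $v'$ with
$\lambda(v,v')=4t$. One of $v$ and $v'$, say $u$, is at distance at
least $2t$ from every exposed node; otherwise
$\lambda(v,v')\leq 2(2t-1)+1$. Let $c_0$ be a cell of $u$, and let
$c_1,c_2,\ldots$ be the occupied cells to its right, in order. The owner
of $c_i$ is within distance $i$ of $u$ and the last owner is exposed, so
$c_0,\ldots,c_t$ exist. For the same reason, each of these cells has at
least $t$ occupied cells above it. Take $c_0,\ldots,c_t$ and the first
$t$ occupied cells above each. The owners of these $(t+1)^2$ cells are
within distance $2t$ of $u$, and hence within distance $6t\leq r$ of $v$.
\end{proof}

The module areas of an optimal floor-plan thus form a weighting in which
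every ball of radius $r$ weighs $\Omega(r^2)$. We do not know these
areas, but a greedy procedure finds a substitute. For a set $U$ of
nodes, write $\mu(U)=\sum_{u\in U}\mu(u)$.

\begin{lemma}
\label{lemma:weights}
For an $n$-node plane triangulation $G$, one can compute in
$O(n^2\log n)$ time positive integer node weights $\mu$, of total at
most $2\nu(G)$, such that every ball of radius $r$ has weight at least
$(r+1)^2/32$.
\end{lemma}
\begin{proof}
Start with all weights equal to one. For $\rho=2,4,8,\ldots$, examine in
turn each node $v$ for which $B(v,2\rho)$ is a ball. If
$\mu(B(v,2\rho))<\rho^2/2$, then add $\rho^2$ to $\mu(v)$. This takes
$O(n\log n)$ breadth-first searches. A ball of radius $r$ with
$2\rho\leq r<4\rho$ ends with weight at least
$\rho^2/2\geq(r+1)^2/32$. For $r\leq3$ the bound is trivial.

To bound the total weight, maintain a family of disjoint balls, each with
a {\em value} that is at most the weight of its center. Initially the
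family consists of the $n$ balls of radius zero, each of value one.
Whenever $\rho^2$ is added to $\mu(v)$, insert $B(v,\rho)$ with value
$\rho^2$ and discard the members that meet it. These members have radius
at most $\rho$, so their centers lie in $B(v,2\rho)$, and their total
value is less than $\rho^2/2$. Hence the value of the family is always at
least half the total weight. It is also at most $\nu(G)$.
\end{proof}

\section{Our floor-planning algorithm}
\label{section:algorithm}

The common boundary of two modules is a {\em wall}. The main theorem of
the paper is as follows.

\begin{theorem}
\label{theorem:main}
For any $n$-node plane triangulation $G$, each of the following
floor-plans can be constructed in $O(n^2\log n)$ time.
\begin{enumerate}
\item A floor-plan of width and height $O(\sqrt{\nu(G)}\log n)$ with
$O(\log n)$ bends per wall. Its area is within a factor $O(\log^2 n)$ of
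the minimum over all floor-plans of $G$.
\item Given $a\geq b$ such that $G$ has an $a\times b$ floor-plan, a
floor-plan of width $O(a)$ and height $O(b\log^2 n)$ with $O(\log n)$
bends per wall.
\item For any fixed $0<\varepsilon\leq1$, a floor-plan of area
$O(\nu(G)\,n^\varepsilon)$ with $O(1/\varepsilon)$ bends per wall.
\end{enumerate}
\end{theorem}

We obtain the floor-plan by drawing the dual graph $G^*$, which is cubic
and 3-edge-connected. Its vertices are called {\em junctions}, its edges
are the walls, and its faces are the nodes of $G$. Let $j_0$ be the
junction of the exterior face of $G$, and let $\mu$ be the weights of
Lemma~\ref{lemma:weights}.

A {\em piece} is a connected subgraph $K$ of $G^*-j_0$ such that every
face of $K$, except the {\em outer} face containing $j_0$, is a face of
$G^*$. The corresponding nodes of $G$ are {\em enclosed} by $K$, and
$\mu(K)$ is their total weight. A {\em port} of $K$ is an end, at a
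junction of $K$, of a wall that does not belong to $K$. A wall may
contribute two ports. All ports lie in the outer face, so they have a
cyclic order around $K$. Their number $p(K)$ is at least three. The
graph $K_0=G^*-j_0$ is a piece with three ports.

A {\em layout} of $K$ is a crossing-free orthogonal grid drawing, in the
interior of a rectangle, of $K$ and of one {\em lead} for each port. A
lead is a grid path from the junction of the port to a point on the top
side of the rectangle. The cyclic order at each junction must be that of
$G^*$. Since $K$ is connected, the leads then reach the top side in the
cyclic order of the ports, opened at some place. A layout of $K_0$
divides its rectangle into one polygon for each node, and is a floor-plan
of $G$.

The next two lemmas show how to take a piece apart and how to put it
together again.

\begin{lemma}
\label{lemma:cut}
Let $K$ be a piece with at least two junctions. In time linear in the
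size of $K$, one can delete walls so that exactly two pieces $K_1$ and
$K_2$ remain, the number of new ports is at most
\[
\min\setof{23\sqrt{\mu(K)},\,4\delta(G)}+2,
\]
and either one of the following conditions holds, as we choose.
\begin{enumerate}
\item Each $K_i$ has at most two thirds of the ports of $K$.
\item Each $K_i$ satisfies $\mu(K_i)\leq\frac23\mu(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vertices of the dual of $K$ are the enclosed nodes and the outer face
$o$. Let $T$ be a breadth-first tree of this dual rooted at $o$, and let
$r$ be its depth. The depth of an enclosed node is its distance in $G$
to the nearest node that is not enclosed. Hence $r\leq\delta(G)$, and if
$r\geq1$ then $K$ encloses a ball of radius $r-1$. By
Lemma~\ref{lemma:weights}, $r^2\leq32\mu(K)$.

The walls of $K$ not dual to edges of $T$ form a spanning tree $S$ of
$K$. For $e\in S$, let $F_e$ consist of $e$ and the walls dual to the
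two paths of $T$ from the sides of $e$ to $o$. Then $|F_e|\leq 2r+1$, so
deleting $F_e$ creates at most $4r+2$ ports, as required. The set $F_e$
contains the fundamental cut of $e$ and no wall of $S-e$. Thus $K-F_e$
has exactly two components, which we call the {\em sides} of $e$. The
edges dual to $F_e$ form a connected graph containing $o$. The deletion
therefore merges some faces into the outer face and leaves all others
intact, so both sides are pieces.

Suppose that no $e\in S$ satisfies the chosen condition. Direct each $e$
toward the side that violates it. The tree $S$ has a sink $f$, whose
degree $d$ in $S$ is between one and three. For Condition~1, each of the
$d$ branches at $f$ has fewer than $p(K)/3$ ports of $K$, and $f$ has at
most $3-d$. This gives the contradiction
$p(K)<d\,p(K)/3+3-d\leq p(K)$. For Condition~2, consider an edge $e$ of
$S$ at $f$. The nodes enclosed by $K$ but not by the side of $e$
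containing $f$ weigh less than $\mu(K)/3$. Every enclosed node is of this
kind for some such $e$, because its face has a junction other than $f$.
This gives the contradiction $\mu(K)<\mu(K)$.

For the running time, compute the port counts of all sides by one
traversal of $S$. A node is enclosed by a side of $e$ exactly when all
its junctions are on that side and it lies on neither path of $T$ used in
$F_e$. Assign its weight to one of its junctions. The enclosed weights
then follow from subtree sums in $S$ and path sums in $T$, as in the
fundamental-cycle algorithm of~\cite{LT79}.
\end{proof}

\begin{lemma}
\label{lemma:route}
There is a constant $c$ with the following property. Let
$K_1,\ldots,K_k$ be pieces contained in a piece $K$ whose junction sets
partition that of $K$. Suppose that each $K_i$ has a layout, and let
$q=\sum_i p(K_i)$. These layouts can be ordered so that, for every way of
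breaking the sequence into rows, $K$ has a layout such that
\begin{enumerate}
\item its width is at most $cq$ plus the largest total width of a row;
\item its height is at most the sum, over the rows, of $cq$ plus the
largest height in the row; and
\item it extends translated copies of the given layouts, adding $O(1)$
bends to each wall and lead.
\end{enumerate}
\end{lemma}
\begin{proof}
Shrink each $K_i$, together with the faces it encloses, to a point. Join
the ports of $K$ to a new point $z$ in the outer face. The result is a
connected plane multigraph with at most $q$ edges. Let $\gamma$ be the
boundary of a thin neighborhood of a spanning tree, and call the side
containing the tree the inside. The closed curve $\gamma$ crosses each
nontree edge twice and passes through every angle at every vertex. For
each vertex, pull $\gamma$ along one angle until it touches the vertex.
For $K_i$, use the angle at which its layout opens the cyclic order of
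its ports. Now $\gamma$ cuts the edges into at most $3q$ arcs. On each
side of $\gamma$ the arcs do not cross, and all ends at vertices are on
the inside. Order the $K_i$ along $\gamma$, starting from $z$ and keeping
the inside on the right.

We realize the inside as a comb. It has a vertical trunk on the left,
whose top represents $z$ and lies on the top side of the new rectangle.
It has one horizontal tooth for each row, extending to the right. Hang
the layouts of each row from the lower side of its tooth, from right to
left. Place the points where $\gamma$ crosses edges on the same lower
sides, between and beside the layouts, in their order along $\gamma$. We
realize the outside as a second comb, with its trunk on the right and a
tooth below each row of layouts. Extend each crossing point straight down
to that tooth. All trunks and teeth have thickness $6q+1$. The ends of
the arcs now occur around each comb in the same order as along $\gamma$.

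Number the inside arcs so that each has a larger number than the arcs
nested in it, where nesting refers to the order starting at $z$. Arc $i$
rises from its first end to height $i$ above the lower side of its tooth.
If its second end is on the same tooth, it runs left and descends.
Otherwise it runs left to distance $i$ from the right side of the trunk.
It then goes down to distance $i$ below the upper side of the tooth of
its second end, runs right, and descends. An arc that starts at $z$
enters its vertical track from the top. Since any two arcs are nested or
separate, these paths are disjoint. The outside arcs are routed in the
same way after a half turn of the picture. Every arc has $O(1)$ bends,
and the dimensions are as claimed.
\end{proof}

Define
\[
w(K)=p(K)+1000\sqrt{\mu(K)}.
\]
Call $K$ {\em small} if $w(K)<200$. A small piece encloses no node, so it
is a tree with $p(K)-2<198$ junctions. We enlarge $c$ so that every small
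piece has a layout in a $c\times c$ square, and we put $M=80c$.

\medskip
\noindent{\bf Algorithm} $\mbox{\sc BallPlan}(G)$
\begin{description}
\item[Step 1.] Compute the weights $\mu$ by Lemma~\ref{lemma:weights}.

\item[Step 2.] Starting from $K_0$, split every piece $K$ that is not
small into two {\em children} $K_1$ and $K_2$ by Lemma~\ref{lemma:cut}.
Use Condition~1 if $p(K)\geq w(K)/2$, and Condition~2 otherwise.

\item[Step 3.] Compute a {\em margin} $m(K)$ and a {\em side} $s(K)$ for
each piece, from the bottom up. For a small piece let $m(K)=c$ and
$s(K)=1$. For any other piece let
\begin{eqnarray*}
m(K)&=&\max\setof{m(K_1),m(K_2)}+2c\,(p(K_1)+p(K_2)),\\
s(K)&=&\ceiling{\sqrt{s(K_1)^2+s(K_2)^2}+Mw(K)}.
\end{eqnarray*}

\item[Step 4.] Lay out $K_0$ with the {\em target} $(s(K_0),s(K_0))$. A
small piece is laid out directly. Any other piece $K$ with target
$(x,y)$ is handled as follows. If $x\geq y$, lay out each $K_i$ with
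target $(s(K_i)^2/y,\,y)$ and apply Lemma~\ref{lemma:route} with one row.
If $x<y$, use the targets $(x,\,s(K_i)^2/x)$ and two rows.
\end{description}

\begin{lemma}
\label{lemma:main}
Algorithm {\sc BallPlan} has the following properties.
\begin{enumerate}
\item Each child $K_i$ of $K$ satisfies $w(K_i)\leq0.95\,w(K)$. The tree
of pieces has depth $O(\log n)$.
\item For every piece $K$ and every $\ell\geq0$, the sum of $w^2$ over
the pieces $\ell$ levels below $K$ is at most $9\,w(K)^2$.
\item If $K$ is given a target $(x,y)$ with $x,y>0$ and $xy\geq s(K)^2$,
then its layout has width at most $x+m(K)$ and height at most $y+m(K)$.
\item We have $s(K_0)=O(\sqrt{\nu(G)}\log n)$ and
$m(K_0)=O(\min\{\sqrt{\nu(G)},\,\delta(G)\log^2n\})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $p,\mu,w,m,s$ for the parameters of $K$, and use subscripts for
those of its children.

Statement 1. A split creates at most $23\sqrt\mu+2\leq0.033\,w$ ports,
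since $w\geq200$. Under Condition~1, each child loses at least
$p/3\geq w/6$ old ports. Under Condition~2, the term $1000\sqrt\mu$
exceeds $w/2$, and it drops by at least $(1-\sqrt{2/3})\,w/2>0.09\,w$.
In both cases $w_i\leq0.95\,w$. The bound on the depth follows from
$w(K_0)=O(\sqrt{\nu(G)})=O(n)$.

Statement 2. We first show that every split satisfies
\begin{equation}
\label{eq:ports}
\sqrt{p_1^2+p_2^2}\leq0.8\,p+225\sqrt\mu.
\end{equation}
Under Condition~1 the left side is at most
$\frac{\sqrt5}{3}p+23\sqrt\mu+2$, and $p\geq100$. Under Condition~2 it is
at most $p+23\sqrt\mu+2$, where $p<1000\sqrt\mu$ and $\mu\geq1$. Both
cases give~(\ref{eq:ports}).

Let $P_\ell$ be the Euclidean norm of the vector of port counts of the
pieces $\ell$ levels below $K$. These pieces enclose disjoint sets of
nodes, so their weights sum to at most $\mu$. By~(\ref{eq:ports}) and the
triangle inequality, $P_{\ell+1}\leq0.8P_\ell+225\sqrt\mu$. Hence
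$P_\ell\leq p+1125\sqrt\mu$ for every $\ell$. The norm of the
corresponding values of $w$ is at most $P_\ell+1000\sqrt\mu\leq3w$.

Statement 3. Induction gives $m\leq Mw$, since
$0.95Mw+2c\cdot1.9w\leq Mw$. The statement is clear for a small piece.
For any other piece, suppose that $x\geq y$; the other case is
symmetric. Then $x\geq s$. The target widths $x_i=s_i^2/y$ satisfy
\[
x_1+x_2\leq\frac{(s-Mw)^2}{y}\leq x\Bigl(1-\frac{Mw}{s}\Bigr)^2
\leq x-\frac{x}{s}Mw\leq x-Mw.
\]
By induction and Lemma~\ref{lemma:route}, the height of the layout of $K$
is at most $y+m$. Its width is at most
\[
x_1+x_2+m_1+m_2+2c(p_1+p_2)\leq x-Mw+\min\setof{m_1,m_2}+m\leq x+m.
\]

Statement 4. Let $S_\ell$ be the Euclidean norm of the values of $s$ at
depth $\ell$. The definition of $s$, the triangle inequality, and
Statement~2 give
\[
S_\ell\leq S_{\ell+1}+3(M+1)\,w(K_0).
\]
Summing over the $O(\log n)$ levels bounds $s(K_0)=S_0$. We have already
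seen that $m(K_0)\leq Mw(K_0)=O(\sqrt{\nu(G)})$. Finally, each split adds
$O(\delta(G))$ ports, so every piece has $O(\delta(G)\log n)$ ports.
Hence $m(K_0)=O(\delta(G)\log^2n)$.
\end{proof}

\begin{proof}[Proof for Theorem~\ref{theorem:main}]
Step~1 dominates the running time, because the pieces at any one depth
have $O(n)$ junctions and ports in total. A wall acquires $O(1)$ bends at
each depth.

Statement~1 follows from Lemmas~\ref{lemma:lower} and~\ref{lemma:main}.
For Statement~2, give $K_0$ the target $(a,\,s(K_0)^2/a)$. By
Lemma~\ref{lemma:lower}, $\nu(G)\leq36ab\leq36a^2$ and $\delta(G)<2b$. So
the target height is $O(b\log^2n)$, and the margin is both $O(a)$ and
$O(b\log^2n)$.

For Statement~3 we keep the tree of pieces but assemble it in only
$h=\ceiling{5/\varepsilon}$ rounds. Let $R=w(K_0)^{1/h}$. For
$0\leq i\leq h$, let $\mathcal F_i$ consist of the highest pieces in the
tree that are small or have $w\leq R^i$. Thus $\mathcal F_0$ is the set
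of leaves and $\mathcal F_h=\setof{K_0}$. Consider a piece
$K\in\mathcal F_i$ that is not small. By Lemma~\ref{lemma:main}, the sum
of $w^2$ over its whole subtree is $O(R^{2i}\log n)$. So the subtree has
$O(R^2\log n)$ pieces with $w>R^{i-1}$, and it contains at most
$k=O(R^2\log n)$ members of $\mathcal F_{i-1}$. These have $O(kR^{i-1})$
ports altogether. Combine them by Lemma~\ref{lemma:route}, in rows of
$\lceil\sqrt k\,\rceil$.

If $\sigma_iR^i$ is the largest width or height in $\mathcal F_i$, then
$\sigma_0=O(1)$ and $\sigma_i\leq O(\sqrt{\log n})(\sigma_{i-1}+k)$. For
fixed $h$, the final area is therefore
\[
\sigma_h^2\,w(K_0)^2=O\bigl(\nu(G)\,R^4\log^{h+2}n\bigr)
=O(\nu(G)\,n^\varepsilon).
\]
Each wall acquires $O(1)$ bends in each of the $h$ rounds.
\end{proof}

\section{Extension to planar graphs}
\label{section:planar}

A planar graph may have many embeddings, and they may need very different
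areas. This section shows that one of them can be chosen with only a
constant loss in $\nu$.

\begin{theorem}
\label{theorem:planar}
For any $n$-node planar graph $H$ with $n\geq3$, one can construct in
polynomial time, in a square of side $O(\sqrt{\nu(H)}\log n)$,
\begin{enumerate}
\item a pixel representation of $H$, and
\item a planar orthogonal grid drawing of $H$, if $H$ has maximum degree
at most four.
\end{enumerate}
Both are within a factor $O(\log^2n)$ of the optimum over all embeddings,
whether size is measured by the bounding rectangle or by the number of
occupied cells. The least $k$ for which $H$ is a minor of the $k\times k$
grid satisfies $\sqrt{\nu(H)}/6\leq k=O(\sqrt{\nu(H)}\log n)$.
\end{theorem}

Assume for now that $H$ is connected. We use its decomposition along cut
nodes and separating pairs~\cite{HT73}, with cycles split further into
triangles. This is a tree $\mathcal T$, computable in polynomial time,
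whose vertices are sets of at least two nodes, called {\em bags}. It has
the following properties.
\begin{itemize}
\item Every edge of $H$ lies in a bag, and the bags containing any one
node form a subtree.
\item Two adjacent bags meet in one or two nodes, called their {\em
joint}, and neither bag contains the other.
\item If a joint is $\setof{u,v}$, then $H$ has a $u$--$v$ path on each
of the two sides of that tree edge.
\item The torso of each bag is triconnected, a triangle, or an edge.
\end{itemize}
Here the {\em torso} $H_W$ of a subtree $W$ is the subgraph induced by
the bags of $W$, with an edge $uv$ added for each joint $\setof{u,v}$ of
a tree edge leaving $W$. We need two standard consequences.

\begin{lemma}
\label{lemma:torso}
\begin{enumerate}
\item Let $W'\subseteq W$ be subtrees. There is a map from the nodes of
$H_W$ to those of $H_{W'}$ that takes linkable pairs to equal or linkable
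pairs. It fixes the nodes of $H_{W'}$, and it sends every other node into
the joint through which its bags are attached to $W'$.
\item Two nodes that are linkable in the torso of a bag share a face in
every embedding of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement 1. Contract each component of $H_W-V(H_{W'})$ into one of its
neighbors. By the property of joints, the result is $H_{W'}$. Contraction
preserves planarity, also when one extra edge is present.

Statement 2. Two nodes of a plane graph share a face unless a cycle
separates them. The two nodes of a joint cannot be separated: a cycle
avoiding them lies on one side of the joint, and the other side contains
a path between them. This settles the case of nodes adjacent in the
torso. Otherwise the torso is triconnected, and the two nodes lie on a
face $f$ of its unique embedding. The graph $H$ contains a subdivision of
the torso, and each remaining part of $H$ is attached within a single
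subdivided edge. Since the faces of a triconnected plane graph are
induced cycles, each part drawn in $f$ is attached within a single side
of $f$. Such parts do not separate two corners of $f$.
\end{proof}

The embedding is chosen as follows. Root $\mathcal T$. Join each bag that
is not a leaf to one child of greatest height, and call the other tree
edges {\em light}. This partitions $\mathcal T$ into downward paths.
Consider one such path, with bags $\beta_1,\ldots,\beta_m$ and joints
$J_i=\beta_i\cap\beta_{i+1}$. An interval $[i,j]$ with $1<i\leq j<m$ is
{\em open} if some node of $J_{i-1}$ and some node of $J_j$ are equal or
linkable in the torso of $\beta_i,\ldots,\beta_j$. This can be decided by
planarity tests. Partition the path greedily into {\em segments}. Each
segment is the longest open interval starting at the first uncovered bag,
or that bag alone if no open interval starts there.

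Embed the torso of each open segment so that the two nodes that witness
its openness share a face. Embed the other torsos arbitrarily. Glue these
embeddings together from the root downward. Each new torso is drawn in a
thin region along the edge of its joint, or next to the node of its
joint. This merges one old face with one new face and preserves all other
faces. Finally delete the edges that are not in $H$. Nodes that shared a
face in the torso of a segment still share a face.

Let $d(u,v)$ be the least number of steps from $u$ to $v$, where each
step joins two nodes on a common face of this embedding.

\begin{lemma}
\label{lemma:embedding}
Let $x$ be a node, and suppose that some node is at $d$-distance at least
$r\geq100$ from $x$. Let $t=\floor{r/100}$. Then the set
$\setof{y:d(x,y)\leq r}$ contains a ball of radius $t$, or it has at
least $t^2/2$ nodes.
\end{lemma}
\begin{proof}
We first show that, for nodes $u$ and $v$ in bags of the same path $P$,
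\begin{equation}
\label{eq:path}
d(u,v)\leq7\lambda(u,v).
\end{equation}
By Lemma~\ref{lemma:torso}(1), it suffices to prove $d(u,v)\leq7$ when
$u$ and $v$ are linkable in $H_P$. Let $u\in\beta_a$ and $v\in\beta_b$
with $a\leq b$. If $a=b$, then Lemma~\ref{lemma:torso} gives
$d(u,v)\leq1$. If $a<b$, it shows that $u$ is within one step of $J_a$,
that $v$ is within one step of $J_{b-1}$, and that every subinterval of
$[a+1,b-1]$ is open. By the greedy rule, $[a+1,b-1]$ is covered by at
most two segments, both open. For an open segment $[i,j]$, some face
meets $J_{i-1}$ and $J_j$. Its boundary is connected, so it also meets
every joint in between. Moving within a joint takes at most one step. We
can thus go from $u$ to $v$ with two end steps, two steps across
segments, and three steps within joints. This proves~(\ref{eq:path}).

Next, let $s$ belong to a joint on the tree path between a bag containing
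$u$ and a bag containing $v$. Then
\begin{equation}
\label{eq:joint}
\lambda(u,s)+\lambda(s,v)\leq\lambda(u,v)+3.
\end{equation}
Indeed, a shortest sequence from $u$ to $v$ either visits the joint or
steps over it. In the second case, the step lies in a face of some
embedding, and the boundary of that face meets the joint. So one extra
step suffices to visit the joint, and two more suffice to visit $s$.

Now suppose that every $y$ with $\lambda(x,y)\leq t$ has $d(x,y)<r$. Then
some node is at $\lambda$-distance more than $t$ from $x$, and $B(x,t)$
is the required ball. Otherwise choose $y$ with $\lambda(x,y)\leq t$ and
$d(x,y)\geq r$. Let $e_1,\ldots,e_j$ be the light edges on a tree path
from a bag containing $x$ to a bag containing $y$. Choose $s_i$ in the
joint of $e_i$. Repeated use of~(\ref{eq:joint}), followed
by~(\ref{eq:path}), gives
\[
d(x,y)\leq7t+21j\qquad\mbox{and}\qquad d(x,s_i)\leq7t+21i.
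\]
Hence $j\geq2t$, and $s_1,\ldots,s_{2t}$ are within $d$-distance $49t$ of
$x$.

At least $t$ of the edges $e_1,\ldots,e_{2t}$ lie on one root-to-leaf
path. Take $t$ of them. For the $i$-th from the bottom, let $Q_i$ be the
portion of a path of our partition that starts at the upper bag of this
edge and runs downward. The paths $Q_i$ are disjoint. The upper bag has
height at least $i$, so $Q_i$ has at least $i+1$ bags, and they contain
at least $i+2$ nodes. By Lemma~\ref{lemma:torso}(2), these nodes are
connected by $d$-steps among themselves. Therefore $i+2$ of them are
within $d$-distance $49t+i+1\leq r$ of $x$. At most two of these occur in
the bag above $Q_i$, and the others have their highest bag in $Q_i$. We
have found at least $1+2+\cdots+t$ distinct nodes.
\end{proof}

\begin{proof}[Proof for Theorem~\ref{theorem:planar}]
Let $H$ be connected and embedded as above. Inside each face, with
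boundary walk $v_1,\ldots,v_\ell$, add a cycle $z_1,\ldots,z_\ell$. Join
$z_i$ to $v_i$ and $v_{i+1}$, and add one more node adjacent to every
$z_i$. The result is a simple plane triangulation $G$ with $O(n)$ nodes,
and $H$ is an induced subgraph of $G$. Every node of $G$ is within
distance two of $H$. Nodes on a common face of $H$ are within distance
four in $G$.

Consider disjoint balls in $G$. Those of radius less than $404$
contribute $O(n)$ to $\nu(G)$. For a ball of radius $r\geq404$, choose a
node $x$ of $H$ within distance two of its center, and let
$r'=\floor{(r-4)/4}$. The ball contains every node of $H$ within
$d$-distance $r'$ of $x$, and some node of $H$ is at $d$-distance at
least $r'$ from $x$. By Lemma~\ref{lemma:embedding}, the ball contains a
ball of $H$ of radius $\Omega(r)$ or contains $\Omega(r^2)$ nodes of $H$.
Summing over the family gives
\[
\nu(G)=O(\nu(H)+n)=O(\nu(H)).
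\]

Apply Theorem~\ref{theorem:main}(1) to $G$ and erase the modules of the
added nodes. This is the pixel representation. If $H$ has maximum degree
four, choose one contact for each edge. In the module of each node,
choose a root cell and a spanning tree of the cells, and run noncrossing
wires along that tree from the root to the contacts. Each cell carries at
most four wires, so refining the grid by a constant factor gives an
orthogonal drawing.

For disconnected $H$, treat the components separately; those with at most
two nodes are trivial. Round the sides of their squares up to powers of
two. They then pack into a square whose area is within a constant factor
of their total area. All the lower bounds follow from
Lemma~\ref{lemma:lower}.
\end{proof}

\section{Lower bounds on the area of floor-plans}
\label{section:lower}

Nested triangles have $\nu=\Theta(n^2)$ and floor-plans of area
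$O(n^2)$~\cite{LLY03}, so Lemma~\ref{lemma:lower} is tight up to a
constant factor. We now show that the upper bound is tight as well.

\begin{lemma}
\label{lemma:tight}
For each $k\geq2$ there is a plane triangulation $G_k$ with $n=3\cdot4^k$
nodes and $\nu(G_k)=O(n)$ such that every grid model of $G_k$ occupies
$\Omega(n\log^2n)$ cells.
\end{lemma}
\begin{proof}
Define rooted trees $T_0,T_1,\ldots$ as follows. The tree $T_j$ has a
path $z_1,\ldots,z_{2^j}$, called a {\em spine of order $j$}, and its
root is $z_1$. For each $t<2^j$, two copies of $T_i$ hang from $z_t$,
where $2^i$ is the largest power of two dividing $t$. Thus $2^{j-i}$
copies of $T_i$ hang from the spine for each $i<j$. By induction, $T_j$
has $4^j$ vertices and height less than $2^{j+1}$.

Draw a triangle for each vertex of $T_k$. The triangles are disjoint and
are nested according to the tree. Triangulate the region between each
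triangle and those of its at most three children, without adding nodes.
This is $G_k$.

For $j\leq k$, every vertex of $T_k$ is within distance $O(2^j)$ of a
whole copy of $T_j$. To find it, climb to the first spine of order at
least $j$. If its order exceeds $j$, move along it to an odd multiple of
$2^j$. Triangles of adjacent vertices are at bounded distance in $G_k$,
and $G_k$ has diameter $O(2^k)$. Hence every ball of radius $r$ has
$\Omega((r+1)^2)$ nodes, which gives $\nu(G_k)=O(n)$.

Fix a grid model. Its exposed nodes, as defined in the proof of
Lemma~\ref{lemma:lower}, are pairwise adjacent. So one of the two copies
of $T_{k-1}$ has no exposed node strictly inside its root triangle. We
work within this copy. Let $g_j$ be the least number of cells owned by
the triangles of a copy of $T_j$.

In a copy of $T_j$ with $j\geq1$, each of the first $2^{j-1}$ triangles
of the spine separates a copy of $T_{j-1}$ from the exposed nodes. The
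owners along a row or column form a walk in $G_k$ that ends at an exposed
node. Each of these triangles therefore owns a cell in every row and
every column that the copy of $T_{j-1}$ meets. So it owns at least
$\sqrt{g_{j-1}}$ cells, and
\[
g_j\geq\sum_{i<j}2^{j-i}g_i+2^{j-1}\sqrt{g_{j-1}}.
\]
Put $x_j=g_j/4^j$ and $y_j=\sum_{i<j}2^{i-j}x_i$. Then
\[
x_j\geq y_j+\tfrac14\sqrt{x_{j-1}}\qquad\mbox{and}\qquad
y_{j+1}=\tfrac12(x_j+y_j).
\]
Since $x_{j-1}\geq y_{j-1}$, we also have $x_{j-1}\geq y_j$. Therefore
$y_{j+1}\geq y_j+\frac18\sqrt{y_j}$. As $y_1\geq1/2$, it follows that
$y_j=\Omega(j^2)$. Thus $g_{k-1}=\Omega(4^kk^2)$.
\end{proof}

In Theorem~\ref{theorem:main}, the number of corners of a module may grow
with the degree of its node. The last lemma shows that some growth is
unavoidable.

\begin{lemma}
\label{lemma:corners}
For each $n\geq4$ there is a plane triangulation $G$ with $\Theta(n)$
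nodes and $\nu(G)=O(n)$ such that every floor-plan of $G$ with at most
$k$ corners per module has area at least $n^{3/2}/(2k)$.
\end{lemma}
\begin{proof}
Take $t=\ceiling{\sqrt n}$ nested triangles and triangulate the regions
between them. Inside the innermost triangle $uvw$, add a path of $n$ new
nodes starting next to $w$, and join every new node to $u$ and $v$. The
diameter is $O(t)$ and at least $t-1$.

In a family of disjoint balls, at most one contains $u$, and it
contributes $O(t^2)$. Any other ball centered at a new node has radius
zero. Any remaining ball, of radius $r$, contains at least
$\max\setof{r,1}$ of the $3t$ old nodes, so these balls contribute
$O(t^2)$ altogether. Hence $\nu(G)=O(n)$.

By Lemma~\ref{lemma:lower}, the shorter side of a floor-plan is at least
$t/2$. The module of $u$ has perimeter at least $n$ and at most $k$
sides, so the longer side of the floor-plan is at least $n/k$.
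\end{proof}

\section{Conclusion}
\label{section:conclusion}

We have shown that the area needed to lay out a planar graph without
crossings is determined, up to a factor $O(\log^2n)$, by its best packing
of disjoint balls. A layout meeting this bound can be found in polynomial
time, as a floor-plan, a pixel representation, or an orthogonal drawing.
Our modules are more complicated than I-, L-, and T-modules, and by
Lemma~\ref{lemma:corners} they have to be. We have made no attempt to
reduce the constants.

Lemma~\ref{lemma:tight} concerns the bound $\nu$ and is not a hardness
result. It remains open whether a stronger lower bound leads to a better
approximation ratio, or even to a constant one. We also do not know
whether a polylogarithmic ratio is possible with a constant number of
bends per wall.

\end{document}
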